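\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FL}{\mathcal{F}^{\mathbb{L}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cok}{\operatorname{coker}}

\begin{document}

\title[A short proof of HMS for band modules over $xyz$]{A short proof of homological mirror symmetry for Cohen-Macaulay band modules over $xyz$}
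\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Jeong, Kim and Rho proved that the Burban-Drozd band modules of multiplicity one over $\C[[x,y,z]]/(xyz)$ are mirror to explicit loops in the pair of pants, by matching both with one canonical matrix factorization. We give a short proof of their theorem. On the algebraic side, a matrix identity and a length count replace the construction of free resolutions. On the geometric side, four local rules in the universal cover determine the polygons to be counted. The bijection with closed geodesics follows by reading the band word off a line in a tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S=\C[[x,y,z]]$ and $A=S/(xyz)$. A matrix factorization of $xyz$ is a pair of square matrices over $S$ with $\varphi\psi=\psi\varphi=xyz\cdot I$. As $\varphi$ determines $\psi$, we often name only $\varphi$. By Eisenbud \cite{E80}, taking cokernels identifies the homotopy category $\underline{\mathrm{MF}}(xyz)$ with the stable category of maximal Cohen-Macaulay $A$-modules.

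Burban and Drozd classified these modules. A \emph{band datum} of multiplicity one consists of a \emph{band word} $w\in\Z^N$, where $N=3\tau\ge3$, and a number $\lambda\in\C^*$. It defines a module $M(w,\lambda,1)$ (Definition \ref{def:module}). We extend all words $N$-periodically to $\Z$. A \emph{shift} is a translation of the indices by a multiple of $3$, and a word is \emph{periodic} if it repeats a shorter word whose length is divisible by $3$.

\begin{thm}[{\cite[Theorem 9.2]{BD17}}]\label{thm:BD}
The modules $M(w,\lambda,1)$ with $w$ non-periodic are the indecomposable maximal Cohen-Macaulay $A$-modules of multiplicity one that are locally free on the punctured spectrum. Two of them are isomorphic exactly when the numbers $\lambda$ agree and the words differ by a shift.
\end{thm}

The mirror of $xyz$ is the pair of pants $\CP$ \cite{AAEKO}, and the localized mirror functor $\FL$ of Cho-Hong-Lau \cite{CHL} turns a loop in $\CP$ into a matrix factorization. Cho, Jeong, Kim and Rho \cite{CJKR} found the loop that belongs to $M(w,\lambda,1)$. Their answer uses the \emph{sign word} $\delta$ of $w$. Put $\delta_j=0$ if $w_j<0$, or if $w_j$ lies in a string of zeros adjacent to a negative entry, and put $\delta_j=1$ otherwise. The \emph{conversion formula} is
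\begin{equation}\label{eq:conv}
w'_j=w_j+\delta_{j-1}+\delta_j+\delta_{j+1}-1,\qquad
\lambda'=(-1)^{w_1+w_4+\dots+w_{N-2}+\tau}\lambda .
\end{equation}
The loop $L(w',\lambda',1)$ winds $w'_1,w'_2,\dots$ times around the three punctures in turn and has holonomy $\lambda'$ (Definition \ref{def:loop}).

Write $\chi_j=x,y,z$ for $j\equiv1,2,0 \pmod 3$. Let $\lambda_j=\lambda$ if $j\equiv1\pmod N$ and $\lambda_j=1$ otherwise. On the basis $(e_j)_{j\in\Z/N}$ of $S^N$, the \emph{canonical form} $\varphi=\varphi(w',\lambda,1)$ is
\begin{equation}\label{eq:can}
\varphi e_j=\chi_{j-1}e_j-\lambda_j\chi_j^{\,w'_j-1}e_{j-1}-\lambda_{j+1}^{-1}\chi_{j+1}^{-w'_{j+1}}e_{j+1},
\end{equation}
where, in this formula only, a term containing a negative power of a variable is omitted. A datum is \emph{degenerate} if $w=0$ and $\lambda=1$. The theorem that we reprove is the following.

\begin{thm}[{\cite[Theorems 1.10 and 8.8]{CJKR}}]\label{thm:main}
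For every non-degenerate band datum $(w,\lambda,1)$, the matrix $\varphi(w',\lambda,1)$ is a matrix factor of $xyz$, and
\begin{enumerate}
\item $M(w,\lambda,1)\cong\cok\varphi(w',\lambda,1)$ as $A$-modules;
\item $\FL\bigl(L(w',\lambda',1)\bigr)$ is defined over $\C$ and is isomorphic to $\varphi(w',\lambda,1)$ in $\underline{\mathrm{MF}}(xyz)$.
\end{enumerate}
\end{thm}

Periodic words are allowed here. Now give $\CP$ the complete hyperbolic metric with three cusps.

\begin{cor}[{\cite[Corollary 1.11]{CJKR}}]\label{cor:geod}
Sending $M(w,\lambda,1)$ to the geodesic homotopic to $L(w',\lambda',1)$, with holonomy $\lambda'$, is a bijection from the isomorphism classes of modules in Theorem \ref{thm:BD} to the oriented primitive closed geodesics of $\CP$ with a holonomy in $\C^*$. Except for the one degenerate datum, the module is the mirror of the loop.
\end{cor}

In \cite[Section 9]{CJKR}, part (1) is proved by computing a presentation of a submodule of $M(w,\lambda,1)$ and carrying it through five successive transformations. We compute no syzygies. We observe that the conversion formula is the matrix identity \eqref{eq:key}, which gives at once the complementary factor $\psi$ and the rank of $\cok\varphi$. It is then enough to check that $N$ explicit elements satisfy the relations \eqref{eq:can}, because a length count excludes further relations. These elements are essentially the generators reached at the end of the computation in \cite{CJKR}, here given by a single formula. The notation $\chi_j,G_j,H_j$ is also taken from that paper.

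Part (2) is proved in \cite[Section 10]{CJKR} by comparing words in $\pi_1(\CP)$. The definition of the factorization over $\C$ rests there on two appendices, one on normal forms and one on homotopy moves and admissibility. We use only the fact that a polygon cannot spread to a puncture, which appears in an example in \cite[Section 5.2]{CJKR}. In the universal cover this fact determines the polygons, and finiteness follows from the count. Invariance of $\FL$ under general homotopies \cite[Theorem 10.3]{CJKR} is neither used nor reproved.

Cho and Rho \cite{CR} later treated higher multiplicities. They build on the multiplicity one theorem, so the proof below shortens the route to their result as well. Our use of a tree is a form of the cutting sequences of Series \cite{Ser}; a two-coloured version of these was used by Boca and Merriman \cite{BM}.

Sections \ref{sec:alg} and \ref{sec:geo} contain the definitions, and Section \ref{sec:conv} records the properties of the conversion formula. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Sections \ref{sec:mod} and \ref{sec:lag}. Appendix \ref{sec:app} is needed only for Corollary \ref{cor:geod}. No result of \cite{CJKR} or \cite{CR} is assumed.

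\section{Preliminaries on Algebra}\label{sec:alg}

The cokernel of a matrix factor of $xyz$ is a maximal Cohen-Macaulay $A$-module \cite{E80}. Such a module has no associated primes other than $(x),(y),(z)$, and it is reflexive because $A$ is Gorenstein \cite[Theorems 2.1.2 and 3.3.10]{BH}. The \emph{Macaulayfication} of a finitely generated module $M$ is $M^\dagger=M^{**}$, where $M^*=\operatorname{Hom}_A(M,A)$.

\begin{lemma}\label{lem:mac}
If $K$ is maximal Cohen-Macaulay and $M\subset K$ has finite colength, then $M^\dagger\cong K$.
\end{lemma}
\begin{proof}
As $A$ has depth two, $\operatorname{Ext}^i_A(K/M,A)=0$ for $i=0,1$. Hence $M^*\cong K^*$ and $M^{**}\cong K$.
\end{proof}

Let $\mathbf e_1,\dots,\mathbf e_\tau$ be the basis of $A^\tau$. Put $E_j=\chi_j\chi_{j+1}\mathbf e_{\lceil j/3\rceil}$ for $1\le j\le N$, and extend periodically. Since $xyz=0$ in $A$,
\begin{equation}\label{eq:kill}
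\chi_iE_j=0\quad\text{if } i\equiv j-1 \pmod 3 .
\end{equation}
In this notation the generators of Burban and Drozd (compare \cite[Definition 7.9]{CJKR}) read as follows.

\begin{defn}\label{def:module}
Let $w_j^\pm=\max(\pm w_j,0)$, and let $\tilde M\subset A^\tau$ be generated by the elements
\[
G_j=\lambda_j\chi_j^{\,w_j^++1}E_{j-1}+\chi_j^{\,w_j^-+1}E_j,\qquad H_j=\chi_j\chi_{j+1}E_j\qquad(j\in\Z/N).
\]
Then $M(w,\lambda,1)=\tilde M^\dagger$.
\end{defn}

\section{Preliminaries on Geometry}\label{sec:geo}

\subsection{The localized mirror functor}
The Seidel Lagrangian $\bL\subset\CP$ is an oriented immersed circle with three double points $X,Y,Z$, which are labelled by $x,y,z$. It runs through six \emph{sides} in the order $l_x,\tilde l_y,l_z,\tilde l_x,l_y,\tilde l_z$. Both $l_x$ and $\tilde l_x$ go from $Y$ to $Z$, and cyclically. The $l$-sides bound a triangle $\sA$ on their left, and the $\tilde l$-sides bound a triangle $\sB$ of the same area on their right. For $\chi=x,y,z$, the loop $l_\chi\tilde l_\chi^{-1}$ bounds a punctured disc $D_\chi$.

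Let $L$ be an oriented loop with a flat line bundle, in general position with $\bL$. A point of $L\cap\bL$ is \emph{even} if $L$ crosses $\bL$ from right to left, and \emph{odd} otherwise. A \emph{strip} is an immersed polygon with convex vertices, bounded by an arc of $L$ and a path in $\bL$. The path runs from the \emph{input} to the \emph{output} with the polygon on its left. At each of its \emph{corners}, that is, the double points where it turns, the polygon must occupy a sector of $\sA$ or $\sB$. Such a turn respects the orientation of $\bL$. So a strip is either \emph{forward}, meaning that its path follows $\bL$ and it lies to the left of $\bL$ all along the path, or \emph{backward}, in which case it lies to the right.

The \emph{weight} of a strip with $n$ corners is the product of
\begin{itemize}
\item the labels of its corners;
\item the holonomy of its $L$-boundary, from output to input;
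\item a factor $-1$ for each passage through the midpoint of $\tilde l_x$ (the spin structure);
\item a factor $(-1)^{n+1}$ if the strip is backward.
\end{itemize}
These are Seidel's signs \cite{Se}, as used in \cite[Section 5.2]{CJKR}. Summing the weights multiplied by $T^{\mathrm{area}}$ gives a matrix $\Phi_T$ from even to odd points and a matrix $\Psi_T$ from odd to even points. Their entries are power series in $x,y,z$ over the Novikov field.

We use the basic property of this construction \cite{CHL}: if $L$ is unobstructed, in particular if its lifts to the universal cover are embedded lines, then
\begin{equation}\label{eq:CHL}
\Phi_T\Psi_T=\Psi_T\Phi_T=T^{\operatorname{area}(\sA)}\,xyz\cdot I.
\end{equation}
We say that $\FL(L)$ is \emph{defined over $\C$} if the coefficient of each monomial in $\Phi_T$ and $\Psi_T$ involves only finitely many powers of $T$. Setting $T=1$ then gives the factorization $\FL(L)=(\Phi,\Psi)$. (An overall sign in the differential does not change its isomorphism class.)

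\subsection{Immersed Lagrangians}

\begin{defn}\label{def:loop}
Let $w'\in\Z^N$. For $j\in\Z/N$ choose points $s_{j-1},p_j$ on $l_{\chi_j}$, so that on each side all points $s_i$ precede all points $p_i$. Join $p_j$ to $s_j$ by a straight segment $\Delta_j$ in $\sA$. Join $s_{j-1}$ to $p_j$ by an arc $W_j$ in $D_{\chi_j}$ with embedded lifts, homotopic to $w'_j-1$ turns along $l_{\chi_j}\tilde l_{\chi_j}^{-1}$ followed by the segment $[s_{j-1},p_j]$ of $l_{\chi_j}$. Then $L(w',\lambda',1)$ is a smoothing of $W_1\Delta_1\cdots W_N\Delta_N$, with the holonomy $\lambda'$ placed on $W_1$.
\end{defn}

The points $p_j$ are even and the points $s_j$ are odd. The homotopy class is $\alpha^{w'_1}\beta^{w'_2}\gamma^{w'_3}\cdots$, where $\alpha,\beta,\gamma$ are the three loops $l_\chi\tilde l_\chi^{-1}$ based in $\sB$.

One word needs care. If $w=0$, then $w'=(2,\dots,2)$. The loop then runs $\tau$ times backward along $\bL$ and bounds a cylinder with it. In this case $L(w',\lambda',1)$ in Theorem \ref{thm:main} means the perturbed loop: a small normal push-off of this multiple of $\bL$, given by a section with two transverse zeros. We allow the zeros to be in any generic position. For $\tau=1$, zeros on $l_y$ and $l_z$ give the $4\times4$ factorization of \cite[Remark 5.8]{CJKR}.

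\section{The Conversion Formula}\label{sec:conv}

The sign word is the unique $\delta\in\{0,1\}^N$ with the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $\delta_j=1$, then either $w_j>0$, or $w_j=0$ and $\delta_{j-1}=\delta_{j+1}=1$.
\item On each maximal run of zeros of $\delta$, the entries of $w$ are $\le0$ and do not all vanish.
\end{enumerate}
Indeed, these conditions fix $\delta_j$ when $w_j\neq0$. On a maximal string of zeros of $w$, (S1) makes $\delta$ constant, and equal to $0$ if a neighbouring entry is negative. Otherwise (S2) makes it equal to $1$.

A word $w'$ is \emph{normal} if it satisfies the following conditions, which regroup those of \cite[Definition 7.4]{CJKR}.
\begin{enumerate}[label=(N\arabic*)]
\item Both neighbours of an entry $1$ are $\le0$.
\item Some neighbour of an entry $0$ is $\ge1$.
\item There is no subword $(0,0)$ or $(0,-1,\dots,-1,0)$, and $w'\ne(-1,\dots,-1)$.
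\end{enumerate}

\begin{prop}\label{prop:conv}
We have $\delta_j=1$ if and only if $w'_j\ge1$. The map $w\mapsto w'$ is a bijection from band words to normal words.
\end{prop}
\begin{proof}
If $\delta_j=1$, then $w'_j\ge1$ by (S1). If $\delta_j=0$, then $w'_j\le0$, because by (S2) we have $w_j\le0$, with $w_j<0$ when $\delta_{j-1}=\delta_{j+1}=1$. Thus $w'$ determines $\delta$, and then $w$.

Now take any $w'$, and define $\delta$ and $w$ by this rule and \eqref{eq:conv}. Condition (S1) is automatic where $w'_j\ge2$, and is (N1) where $w'_j=1$. The inequality in (S2) is automatic where $w'_j\le-1$, and is (N2) where $w'_j=0$. Given (N2), the patterns in (N3) are exactly the maximal runs of zeros of $\delta$ on which $w$ vanishes. So $\delta$ is the sign word of $w$ exactly when $w'$ is normal.
\end{proof}

\section{Matrix Factorizations from Modules}\label{sec:mod}

\subsection{A matrix identity}
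By (S1) and (S2), the following elements lie in $S$:
\[
a_j=\delta_j\,\lambda_j\chi_j^{\,w_j},\qquad
b_j=(1-\delta_j)\,\lambda_j^{-1}\chi_j^{-w_j},\qquad
c_j=\chi_j^{\,\delta_{j+1}}\chi_{j+1}^{\,1-\delta_j}.
\]
Note that $a_jb_j=0$. Define matrices $C$ and $U$ by $Ce_j=c_je_j$ and $Ue_j=e_j-a_je_{j-1}-b_{j+1}e_{j+1}$.

\begin{lemma}\label{lem:key}
For all $j$,
\begin{equation}\label{eq:key}
C\varphi\, e_j=\chi_{j-1}c_j\,Ue_j .
\end{equation}
If the datum is non-degenerate, then $\varphi$ is a matrix factor of $xyz$, and $\det\varphi$ is $(xyz)^\tau$ times a unit.
\end{lemma}
\begin{proof}
The coefficients of $e_j$ agree. By Proposition \ref{prop:conv}, $e_{j-1}$ occurs on either side only if $\delta_j=1$. Then $c_{j-1}=\chi_{j-1}\chi_j^{1-\delta_{j-1}}$ and $c_j=\chi_j^{\delta_{j+1}}$, so we need $w'_j-\delta_{j-1}=w_j+\delta_{j+1}$. Likewise $e_{j+1}$ occurs only if $\delta_{j+1}=0$. Then $c_{j+1}=\chi_{j-1}\chi_{j+1}^{\delta_{j+2}}$ and $c_j=\chi_{j+1}^{1-\delta_j}$, so we need $\delta_{j+2}-w'_{j+1}=1-\delta_j-w_{j+1}$. Both equations are \eqref{eq:conv}.

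It follows that $\det\varphi=(xyz)^\tau\det U$. Here $\det U=1-\prod a_j-\prod b_j$, which is a unit unless $w=0$ and $\lambda=1$. Since $\chi_{j-1}c_j$ divides $xyz$, the matrix
\[
xyz\,\varphi^{-1}=\operatorname{diag}\Bigl(\frac{xyz}{\chi_{j-1}c_j}\Bigr)\,U^{-1}C
\]
then has entries in $S$.
\end{proof}

\subsection{Generators}
Let $J$ be the set of positions of the zeros in the subwords $(\text{positive},0,\dots,0,\text{negative})$ of $w$. Let $n(j)$ be the least integer $>j$ that is not in $J$. Define elements of $A^\tau$ by
\[
r_j=\sum_{i=j+1}^{n(j)}b_{j+1}\cdots b_i\,E_i,\qquad f_j=a_jE_{j-1}+E_j+r_j,\qquad g_j=c_jf_j,
\]
and let $K$ be the module generated by the $g_j$.

\begin{example}
For $w=(l,0,-n)$ with $l,n>0$, we get
$g_1=\lambda zx^{l+1}+xy+yz+z^{n+1}x$, $g_2=yz^2+z^{n+2}x$ and $g_3=z^2x^2$.
\end{example}

We need three facts.
\begin{enumerate}[label=(\alph*)]
\item $\chi_j$ divides $c_ja_j$.
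\item If $j+1\notin J$, then $\chi_{j+1}$ divides $c_jb_{j+1}$.
\item If $\delta_j=0$ and $j\notin J$, then $j+1\notin J$.
\end{enumerate}
Fact (a) follows from (S1), and (c) from the definition of $J$. The divisibility in (b) can fail only if $\delta_j=1$ and $\delta_{j+1}=w_{j+1}=0$, and then $j+1\in J$.

\subsection{Proof of Theorem \ref{thm:main}(1)}
Let $\pi\colon S^N\to K$ send $e_j$ to $g_j$.

\smallskip\noindent\textbf{Step 1}: $\pi\varphi=0$.

By \eqref{eq:key}, $\pi\varphi e_j=\chi_{j-1}c_j\,(f_j-a_jf_{j-1}-b_{j+1}f_{j+1})$. As $a_ib_i=0$, the bracket equals
\[
E_j-a_ja_{j-1}E_{j-2}+\bigl(r_j-b_{j+1}E_{j+1}-b_{j+1}r_{j+1}\bigr).
\]
We apply \eqref{eq:kill}. The first term is killed by $\chi_{j-1}$, and the second is killed by $c_j$ because of (a). The third is zero if $j+1\in J$. Otherwise it equals $-b_{j+1}b_{j+2}E_{j+2}$ by (c), and is killed by $c_j$ because of (b).

\smallskip\noindent\textbf{Step 2}: $(x,y,z)K\subset\tilde M$.

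Consider a sum $v=\sum_{i=m}^n\theta_iE_i$ with $\theta_i\in S$ and $\theta_{i-1}=\lambda_i\chi_i^{w_i}\theta_i$ for $m<i\le n$. For these $i$, the power $\chi_i^{w_i^-}$ divides $\theta_i$, so $\chi_i(\theta_{i-1}E_{i-1}+\theta_iE_i)\in SG_i$. By \eqref{eq:kill}, multiplying $v$ by a variable $\chi$ leaves only such pairs and at most two end terms:
\begin{equation}\label{eq:pair}
\chi v\in\sum_{m<i\le n}SG_i+S\,\chi_m\theta_mE_m+S\,\chi_{n+1}\theta_nE_n,
\end{equation}
where the term with $E_m$ is needed only if $\chi=\chi_m$. The end terms are multiples of $H_m$ and $H_n$ as soon as $\chi_{m+1}\mid\theta_m$ and $\chi_n\mid\theta_n$.

After dropping zero coefficients, $g_j$ is such a sum. Its first coefficient $\theta_m$ is $c_ja_j$ if $\delta_j=1$, and $c_j$ if $\delta_j=0$. Its last coefficient $\theta_n$ is $c_j$ if $\delta_{j+1}=1$, a multiple of $b_n$ with $w_n<0$ if $j+1\in J$, and $c_jb_{j+1}$ otherwise. In each case the required divisibility holds, by (a), (b) or the definitions of $b_n$ and $c_j$.

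\smallskip\noindent\textbf{Step 3}: $\tilde M\subset K$.

We prove $G_j,H_j\in K$ by induction on $n(j)-j$. First we show that $\chi_jr_j\in K$. If $n(j)=j+1$, this element is zero. Otherwise put $n=n(j)$, so that $w_n<0$. By \eqref{eq:pair} for $v=r_j$, the element $\chi_jr_j$ is a combination of $H_n$ and the $G_i$ with $j<i\le n$. These lie in $K$ by induction, since $n(i)=n$ for $j<i<n$, and $n(n)=n+1$ by (c).

Now \eqref{eq:kill} gives
\[
H_j+\chi_j\chi_{j+1}r_j=\chi_j\chi_{j+1}f_j,\qquad
G_j+\chi_jr_j=\begin{cases}\chi_jf_j&\text{if }\delta_j=1,\\ \lambda_j\chi_jf_{j-1}&\text{if }\delta_j=0.\end{cases}
\]
(In the last case, $\chi_jr_j=0$ if $j\notin J$, by (c).) By the definition of $c_j$, the right-hand sides are multiples of $g_j$, $g_j$ and $g_{j-1}$. Hence $G_j,H_j\in K$.

\smallskip\noindent\textbf{Step 4}: Conclusion.

Step 1 gives a surjection $\cok\varphi\to K$. Let $\mathfrak p$ be $(x)$, $(y)$ or $(z)$. By Lemma \ref{lem:key}, $(\cok\varphi)_{\mathfrak p}$ has length $\tau$ over the discrete valuation ring $S_{\mathfrak p}$. As $K$ contains all $H_j$, we have $K_{\mathfrak p}=A_{\mathfrak p}^\tau$, which also has length $\tau$. So the kernel vanishes at every associated prime of $\cok\varphi$, and is therefore zero. Thus $K\cong\cok\varphi$ is maximal Cohen-Macaulay. By Steps 2 and 3 and Lemma \ref{lem:mac}, $K\cong\tilde M^\dagger$. \qed

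\section{Matrix Factorizations from Lagrangians}\label{sec:lag}

\subsection{Strips in the universal cover}
Let $\tilde\bL$ be the full preimage of $\bL$ in the universal cover of $\CP$, and fix one lift $\tilde L$ of $L$. We call the lifts of $\sA$ and $\sB$ \emph{triangles}, of \emph{colour} $\sA$ or $\sB$. The components lying over $D_\chi$ are \emph{regions} of \emph{type} $\chi$; they are half-planes.

The surface $\CP$ deformation retracts to the graph that joins the centres of $\sA$ and $\sB$ through $X$, $Y$ and $Z$. This graph lifts to a trivalent tree $\CT$. Its vertices are the triangles, and the midpoints of its edges are the double points. The triangles bordering a region $D$ form a line $\CT_D$ in $\CT$. Every vertex lies on three such lines and every edge on two, and two different lines share at most one edge.

Suppose that $\tilde L$ is embedded. The components of the complement of $\tilde L\cup\tilde\bL$ are simply connected, and we call them \emph{faces}. Lift a strip so that its $L$-boundary lies on $\tilde L$. The preimage of $\tilde L\cup\tilde\bL$ cuts its domain into \emph{tiles}. An edge of a tile is either \emph{free}, meaning that it lies on the boundary of the strip, or \emph{glued} to another tile.

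\begin{lemma}\label{lem:tiles}
The following rules hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Every tile maps homeomorphically onto a bounded face.
\item In a forward strip, a tile is glued along each of its edges on $\tilde\bL$ that has the tile on its right. The same holds for backward strips with left in place of right.
\item Let two tiles be glued along an edge with endpoint $v$. If the other edge at $v$ of one tile is free, so is that of the other tile.
\item A face in a $\sB$-triangle that borders an unbounded face is covered by no forward strip. The same holds for $\sA$-triangles and backward strips.
\end{enumerate}
\end{lemma}
\begin{proof}
A tile maps to its face by a proper local homeomorphism, and the strip is compact; this gives (T1). Rule (T2) restates on which side of $\bL$ a strip lies. Rule (T3) holds because, by convexity, at most two tiles meet at a boundary point. A face in a $\sB$-triangle lies to the right of all its edges on $\tilde\bL$, and a face in an $\sA$-triangle lies to the left. So (T4) follows from (T1) and (T2).
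\end{proof}

\subsection{Fans}\label{sec:fans}
Let $w'$ be normal and let $L$ be the unperturbed loop of Definition \ref{def:loop}. Index the pieces of $\tilde L$ by $j\in\Z$. The arc $W_j$ lies in a region $D_j$. The segment $\Delta_j$ cuts a small triangle $C_j$ off an $\sA$-triangle, at a double point $o_j$ with label $\chi_{j-1}$. The two regions at $o_j$ are $D_j$ and $D_{j+1}$.

The $l$-side through $s_{j-1}$ starts at $o_{j-1}$, and the $l$-side through $p_j$ ends at $o_j$. Hence $o_j$ lies $2w'_j-1$ sides after $o_{j-1}$ along $\partial D_j$, counted in the direction of $l\tilde l^{-1}$. The \emph{fan} $F_j$ is the path in $\CT_{D_j}$ from $o_{j-1}$ to $o_j$. It passes through $|2w'_j-1|$ triangles. The first and the last of them have colour $\sA$ if $\delta_j=1$, and colour $\sB$ if $\delta_j=0$. We call the others \emph{inner}.

If $\delta_j=\delta_{j+1}$, then $F_{j+1}$ begins by retracing the last half-edge of $F_j$, and the two fans share a triangle. Cancel all these pairs of half-edges, and let $F'_j$ be the closed segment that remains of $F_j$.

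\begin{lemma}\label{lem:fans}
\begin{enumerate}
\item The $F'_j$ are consecutive segments, of positive length, of a line $\Gamma\subset\CT$.
\item No triangle lies in three fans, and $\tilde L$ meets no inner triangle.
\item The regions $D_j$ are distinct, and $\tilde L$ is embedded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A fan with only two half-edges has $w'_j\in\{0,1\}$, and loses at most one of them by (N1) and (N2). No backtracking remains, because $\CT_{D_j}$ and $\CT_{D_{j+1}}$ share only the edge through $o_j$.

(2) The triangles of $F_j$ all lie on $F'_j$, which gives the first claim. The point of $\Gamma$ nearest to $o_k$ is the junction of $F'_k$ and $F'_{k+1}$. For a double point of an inner triangle of $F_j$, the nearest point is interior to $F'_j$. So no $C_k$ lies in an inner triangle.

(3) Suppose $D_j=D_k$ with $j<k$. Comparing types gives $k\ge j+3$, so $\CT_{D_j}$ contains $F'_{j+1}$ and $F'_{j+2}$. Each of these two fans then has at most two triangles, hence exactly one. As $o_{j+1}\notin\CT_{D_j}$, a cancellation took place at $o_{j+1}$. Thus $(w'_{j+1},w'_{j+2})$ is $(1,1)$ or $(0,0)$, contrary to (N1) and (N3).

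It follows that the arcs $W_j$ are disjoint and the points $o_j$ are distinct. Segments $\Delta_j$ at different vertices of one triangle are disjoint, since the points $s_i$ precede the points $p_i$.
\end{proof}

The bounded faces are therefore the $C_j$, the faces $I_j$ that the arcs $W_j$ cut off the regions $D_j$, and the \emph{cores}, which are what remains of the triangles after the $C_j$ are removed. A core has an edge on each of its three neighbouring regions, and it borders $I_j$ only if its triangle lies in $F_j$. By Lemma \ref{lem:fans}(2), every core borders an unbounded face. \emph{So \textup{(T4)} applies to every core.}

\subsection{Counting the strips}
Let $\Pi_j$ be the union of $I_j$ with the faces adjacent to it along $\tilde l$-sides if $\delta_j=1$, and along $l$-sides if $\delta_j=0$ (Figure \ref{fig:Pi}). By Lemma \ref{lem:fans}, this is an embedded strip of the following form.
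\begin{itemize}
\item If $\delta_j=1$, the added faces are $w'_j-1$ whole $\sB$-triangles, and $\Pi_j$ is a backward strip from $p_j$ to $s_{j-1}$.
\item If $\delta_j=0$, they are $C_{j-1}$, $C_j$ and $-w'_j$ whole $\sA$-triangles, and $\Pi_j$ is a forward strip from $p_{j-1}$ to $s_j$.
\end{itemize}
The corners of $\Pi_j$ are the outer vertices of the added whole triangles. They all have label $\chi_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.55,font=\scriptsize]
\begin{scope}
\fill[gray!25] (-.82,.312)--(0,1.732)--(.82,.312)--cycle;
\draw (-.5,-.866)--(-1.5,-.866)--(0,1.732)--(1.5,-.866)--(.5,-.866)--(1.5,.866)--(-1.5,.866)--cycle;
\draw[very thick,->] (-1.8,.312)--(1.8,.312) node[right]{$\tilde L$};
\node at (0,1.15){$\sB$}; \node at (-1,.65){$\sA$}; \node at (1,.65){$\sA$};
\node at (-1,-.6){$\sB$}; \node at (1,-.6){$\sB$};
\node at (0,.6){$I_j$}; \node at (0,-.6){$D_j$};
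\fill (-.82,.312) circle(.03) node[below right]{$s_{j-1}$};
\fill (.82,.312) circle(.03) node[below left]{$p_j$};
\node[left] at (-1.03,0){$o_{j-1}$}; \node[right] at (1.03,0){$o_j$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\fill[gray!25] (-1.18,-.312)--(0,1.732)--(1.18,-.312)--cycle;
\draw (-.5,-.866)--(-1.5,-.866)--(0,1.732)--(1.5,-.866)--(.5,-.866)--(1.5,.866)--(-1.5,.866)--cycle;
\draw[very thick,->] (1.8,-.312)--(-1.8,-.312) node[left]{$\tilde L$};
\node at (0,1.15){$\sA$}; \node at (-1,.6){$\sB$}; \node at (1,.6){$\sB$};
\node at (-1,-.65){$\sA$}; \node at (1,-.65){$\sA$};
\node at (0,.3){$I_j$}; \node at (0,-.65){$D_j$};
\fill (-1.18,-.312) circle(.03); \node at (-1.45,-.46){$s_j$};
\fill (1.18,-.312) circle(.03); \node at (1.58,-.46){$p_{j-1}$};
\node[left] at (-1.03,0){$o_j$}; \node[right] at (1.03,0){$o_{j-1}$};
\end{scope}
\end{tikzpicture}
\caption{The strip $\Pi_j$ for $w'_j=2$ (left) and $w'_j=-1$ (right). The region $D_j$ continues downward to the puncture.}
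\label{fig:Pi}
\end{figure}

\begin{prop}\label{prop:strips}
The strips with even input are exactly the $C_j$ and the $\Pi_j$.
\end{prop}
\begin{proof}
A backward strip with input $p_j$ begins with a tile in $D_j$, behind $p_j$ in the direction of $\bL$. By (T1) this tile is $I_j$, which forces $\delta_j=1$. Its edge $W_j$ starts at the input, so it is free. Its edges on $\tilde l$-sides are glued to $\sB$-triangles by (T2). Its edges on $l$-sides border cores, so they are free by (T4). By (T3), the outer edges of the $\sB$-triangles are free as well. Nothing more can be attached, and the strip is $\Pi_j$.

A forward strip with input $p_j$ begins with the tile $C_j$, whose two edges at $p_j$ are free. If the third edge is free, the strip is $C_j$. Otherwise, by (T1), it is glued to $I_{j+1}$, which forces $\delta_{j+1}=0$. The edges of $I_{j+1}$ on $l$-sides are glued by (T2), and those on $\tilde l$-sides are free by (T4). Now apply (T3) at $s_j$, at $p_{j+1}$ and at the ends of these $\tilde l$-sides. It shows that all remaining edges are free, so the strip is $\Pi_{j+1}$.
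\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for $w\neq0$]
The strip $C_j$ goes from $p_j$ to $s_j$ and has weight $\chi_{j-1}$. If $\delta_j=1$, the boundary of $\Pi_j$ passes $w'_j-1$ times along each $\tilde l_\chi$ with $\chi\ne\chi_j$. If $\delta_j=0$, it passes $1-w'_j$ times along $\tilde l_{\chi_j}$. It meets no other $\tilde l$-sides. So $\Pi_j$ has sign $-\sigma_j$, where
\[
\sigma_j=(-1)^{1-\delta_j}\quad(\chi_j\ne x),\qquad \sigma_j=(-1)^{(1-\delta_j)+(w'_j-1)}\quad(\chi_j=x).
\]
Its holonomy is $1$ unless $j\equiv1\pmod N$. In that case it is $\lambda'$ if $\delta_1=1$ and $\lambda'^{-1}$ if $\delta_1=0$.

Hence, in the bases $(p_j)$ and $(s_j)$, the matrix $\Phi$ is \eqref{eq:can} with $(\lambda_1,\dots,\lambda_N)$ replaced by $(\sigma_1\lambda',\sigma_2,\dots,\sigma_N)$. Up to conjugation by a constant diagonal matrix, \eqref{eq:can} depends only on the product of the $\lambda_j$. By \eqref{eq:conv},
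\[
\sum_{j=1}^N(1-\delta_j)+\sum_{i=1}^\tau(w'_{3i-2}-1)=\tau+\sum_{i=1}^\tau w_{3i-2}.
\]
Thus $\lambda'\prod\sigma_j=\lambda$, and $\Phi$ is conjugate to $\varphi(w',\lambda,1)$.

It remains to justify setting $T=1$. The entries of $\Phi_T$ are single terms, and
\[
\det\Phi_T=T^a(xyz)^\tau\Bigl(1-cT^b\prod_{j=1}^N\chi_j^{|w_j|}\Bigr)
\]
for some $a,b\in\mathbb R$ and $c\in\C$, with $c=0$ unless $\delta$ is constant. As $w\ne0$, each monomial in the inverse of the last factor carries a single power of $T$. By \eqref{eq:CHL} and Cramer's rule, each monomial in $\Psi_T$ carries finitely many.
\end{proof}

\subsection{The zero word}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for $w=0$]
Now $\tilde L$ is a graph over a lift $\ell$ of $\bL$. The line $\ell$ changes triangle at every double point, so it is embedded, and so is $\tilde L$. In this proof, left and right of $\ell$ and of $\tilde L$ refer to the direction of $\ell$. Each triangle and each region contains one \emph{large} face, and the other faces lie between $\tilde L$ and $\ell$. Rule (T4) applies to the large face of every triangle.

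Near each double point of $\ell$, the curve $\tilde L$ crosses the other branch once. Number these crossings $p_j,s_j$, so that the arc $[p_j,s_j]$ runs along an $\sA$-triangle with opposite vertex labelled $\chi_{j-1}$, and $[s_{j-1},p_j]$ runs along a $\sB$-triangle with opposite vertex labelled $\chi_j$. Place the holonomy on $[s_0,p_1]$. The two zeros give one more even point $p_*$ and one more odd point $s_*$.

\smallskip\noindent\emph{Even inputs.} A forward strip with even input lies to the left of $\tilde L$. Along its $L$-boundary it covers the large faces to the left of $\ell$, either directly or by (T2). By (T1), its $L$-boundary therefore lies in a single arc $[p_j,s_j]$. If it is the whole arc, the tiles along it form the triangle bounded by the arc and the two branches through its ends. By (T3), this triangle is the whole strip. Symmetrically, the $L$-boundary of a backward strip lies in an arc $[s_{j-1},p_j]$, and the whole arc bounds exactly one such strip.

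These triangles have the same weights as $C_j$ and $\Pi_j$ for $w'=(2,\dots,2)$. So the block $\Phi'$ of $\Phi$ obtained by deleting $p_*$ and $s_*$ is conjugate to $\varphi(w',\lambda,1)$.

\smallskip\noindent\emph{Odd inputs.} A forward strip with odd input lies to the right of $\tilde L$. By (T1) and (T4), it covers no large face along the right of $\ell$. So its $L$-boundary stays to the left of $\ell$. Symmetrically, the $L$-boundary of a backward strip stays to the right of $\ell$.

\smallskip\noindent\emph{Finiteness.} We have shown that only finitely many $L$-boundaries occur in $\CP$. A primitive of the area form is exact on $\bL$, because $\sA$ and $\sB$ have equal areas. By Stokes' theorem, the area of a strip is then determined by its $L$-boundary and the labels of its corners. Hence $\FL(L)$ is defined over $\C$.

\smallskip\noindent\emph{Reduction.} Let $v$ be the entry of $\Psi$ from $s_*$ to $p_*$. Its constant term counts strips without corners. By the above, these are the two bigons between $\tilde L$ and $\ell$, one forward and one backward. Together they run once along $L$ and $\tau$ times along $\bL$. So, for some integers $k$ and $e$,
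\[
v(0)=(-1)^k\lambda'^{\,e}-(-1)^{\tau-k}\lambda'^{\,e-1}=\pm\lambda'^{\,e-1}(\lambda-1)\neq0 .
\]
Use the unit $v$ to clear its row and column in $\Psi$. The inverse operations on $\Phi$ change only the row $s_*$ and the column $p_*$. Thus $\FL(L)$ is the direct sum of $\Phi'$ and the contractible factorization $(xyz/v,\,v)$.
\end{proof}

\appendix

\section{Closed Geodesics}\label{sec:app}

A free homotopy class in $\CP$ is \emph{essential} if it is neither trivial nor a multiple of a loop around one puncture. Together with Proposition \ref{prop:conv}, the next result shows that each essential class has a unique normal word up to shifts, which is \cite[Theorem 1.7]{CJKR}.

\begin{prop}\label{prop:classes}
The map $w\mapsto[L(w',\lambda',1)]$ is a bijection from band words up to shifts to essential classes.
\end{prop}
\begin{proof}
The deck group acts freely on $\CT$. So each $g\ne1$ translates along a unique oriented line, its axis, and $g$ is essential exactly when the axis is none of the lines $\CT_D$. The element $g_w$ defined by the loop of $w$ sends $F_j$ to $F_{j+N}$. Its axis is the line $\Gamma$ of Lemma \ref{lem:fans}.

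An oriented line enters and leaves each of its triangles at two double points, and so selects a directed side. \emph{Mark} the triangle if this direction is that of $\bL$. The line is determined by one of its directed sides and the positions of its marks. The lines $\CT_D$ are those on which exactly every second triangle is marked. The lines without marks follow $\bL$ backward.

Consider $\Gamma$. The sides selected by $F_j$ alternate in direction, and those in triangles of the end colour follow $\bL$. In a triangle shared by two fans, two such sides are replaced by the third, so that triangle is unmarked. The number of marks in $F_j$ is therefore
\[
w'_j-\delta_{j-1}-\delta_{j+1}=w_j\quad(\delta_j=1),\qquad
(1-w'_j)-(2-\delta_{j-1}-\delta_{j+1})=-w_j\quad(\delta_j=0).
\]
They have colour $\sA$ in the first case and $\sB$ in the second, and their sides lie over $l_{\chi_j}$ or $\tilde l_{\chi_j}$. In particular the zero words give precisely the classes whose axes have no marks, namely the backward multiples of $\bL$.

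Now let $w\ne0$, and take consecutive marks, lying in $F_j$ and $F_k$. Along a run of constant $\delta$, every second triangle is marked or shared. Between our two marks there are $k-j$ shared triangles if their colours agree, and $k-j-1$ otherwise. So their distance is
\begin{equation}\label{eq:gap}
d=2(k-j)+2\quad\text{(equal colours)},\qquad d=2(k-j)-1\quad\text{(different colours)}.
\end{equation}
Not all distances equal $2$, so $g_w$ is essential. Formula \eqref{eq:gap} recovers the indices of the marks up to a common translation, and the marked sides fix them modulo $3$. As $g_w$ raises indices by $N$, its conjugacy class determines $w$ up to shifts.

Conversely, let $g$ be essential, with marks on its axis. The distance $d$ between consecutive marks is even exactly when their colours agree. So \eqref{eq:gap} always has a solution $k-j\ge0$, which is zero only for $d=2$. Use it to index the marks, giving one mark over $l_\chi$ or $\tilde l_\chi$ an index $j$ with $\chi_j=\chi$. Then $g$ raises all indices by some $N>0$. Let $w_j$ be the number of marks of index $j$, counted positively for $\sA$ and negatively for $\sB$.

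The line $\Gamma$ of $(w_1,\dots,w_{3N})$ has the same pattern of marks as the axis, and a marked side over the same side of $\bL$ at the chosen mark. So it equals the axis after a deck transformation. As $g$ preserves the types of sides, $3$ divides $N$, and $g$ is the element defined by $(w_1,\dots,w_N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geod}]
Repeating a word raises its class to a power. By Proposition \ref{prop:classes}, the non-periodic band words up to shifts therefore correspond to the primitive essential classes. These are the classes of the oriented primitive closed geodesics, and each contains exactly one. For fixed $w$, the map $\lambda\mapsto\lambda'$ is a bijection of $\C^*$ that is unchanged by shifts. Now apply Theorems \ref{thm:BD} and \ref{thm:main}.
\end{proof}

\end{document}
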